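\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}

\title{Sharp non-uniqueness and the helicity threshold for electron MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electron magnetohydrodynamics (MHD) on $\T^3$, with resistivity $(-\Delta)^\alpha$, $0<\alpha<3$, or without resistivity. Every smooth solenoidal field of zero mean is approximated by weak solutions that have the same initial data and belong to $L^\gamma_tW^{1,\infty}_x$. Here $\gamma<\frac53$ if $\alpha\le\frac54$ or there is no resistivity, and $\gamma<\frac{2\alpha}{2\alpha-1}$ otherwise. This improves the range $\gamma<\frac43$, $1\le\alpha\le2$, obtained by Dai. We prove that the new exponent is optimal for $\alpha\geq\frac54$ and for the non-resistive equation. For the latter we also construct solutions in $L^3_tC^\beta_x$ that do not conserve magnetic helicity, for any $\beta$ below the Onsager exponent $\frac13$.
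\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the electron MHD equation on $\T^3=(\mathbb R/2\pi\mathbb Z)^3$,
\begin{equation}\label{emhd}
B_t+\nabla\times((\nabla\times B)\times B)=-\nu(-\Delta)^\alpha B,\qquad \div B=0,
\end{equation}
with $\nu\in[0,1]$ and $\alpha>0$. The model used in plasma physics has $\alpha=1$. In the non-resistive case $\nu=0$ we set $\alpha=1$ by convention.

A \emph{field} will always mean a real vector field with zero divergence and zero mean. For a symmetric tensor $S$ we write $\cD S=\nabla\times\div S$. The Hall term of a field $B$ is then $\cD(B\otimes B)$.

\begin{defn}
Let $B\in L^2(\T^3\times(0,T))$ be a field for a.e.\ $t$, and let $B^\pm\in L^2(\T^3)$ be fields. We say that $B$ \emph{joins $B^-$ to $B^+$ in time $T$} if
\begin{equation}\label{weak}
\int_{\T^3}\big(B^+\cdot\varphi(T)-B^-\cdot\varphi(0)\big)dx=\int_0^T\!\!\int_{\T^3}B\cdot\big(\partial_t\varphi-\nu(-\Delta)^\alpha\varphi+B\cdot\nabla(\nabla\times\varphi)\big)dxdt
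\end{equation}
for all smooth $\varphi$. If \eqref{weak} holds whenever $\varphi(T)=0$, then $B$ is a \emph{weak solution} with initial data $B^-$.
\end{defn}

Solutions with matching endpoints can be concatenated. For $\nu=0$, smooth solutions conserve the magnetic helicity
\[\mathcal H(B)=\int_{\T^3}A\cdot B\,dx,\qquad A=(-\Delta)^{-1}\nabla\times B.\]
For $\nu>0$ and $\alpha>\frac12$, the scaling $B\mapsto\la^{2\alpha-2}B(\la x,\la^{2\alpha}t)$ singles out the space $L_t^{\frac{2\alpha}{2\alpha-1}}W^{1,\infty}_x$. It is an endpoint of the Ladyzhenskaya--Prodi--Serrin (LPS) criteria of \cite{CL,Ye}.

Dai \cite{Dai24} showed that, for $1\le\alpha\le2$ and for $\nu=0$, any smooth field $H(x,t)$ is a limit of weak solutions in $L^\gamma_tW^{1,\infty}_x$ if $\gamma<\frac43$. This meets the LPS exponent only at $\alpha=2$. We show that the approximating solutions can be taken much more regular, up to the exponent
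\[
\gamma_\alpha=\frac{2+K_\alpha}{1+K_\alpha}=
\begin{cases}\frac53,&\alpha\le\frac54,\\[2pt] \frac{2\alpha}{2\alpha-1},&\alpha\ge\frac54,\end{cases}
\qquad\text{where }K_\alpha=\max\{\tfrac12,2\alpha-2\}.
\]

\subsection{Main results}

For $0<\beta<1$ we identify $W^{\beta,\infty}$ with $C^\beta$.

\begin{thm}\label{thm-main}
Let $0<\alpha<3$, $1\le\gamma_0<\frac43$ and $\gamma_0\le\gamma<\gamma_\alpha$. Given a smooth field $H$ on $\T^3\times[0,T]$ and $\ve_*>0$, equation \eqref{emhd} has a weak solution $B$ with initial data $H(\cdot,0)$ such that
\[B\in L^\gamma_tW^{1,\infty}_x,\qquad \|B-H\|_{L^1_tL^2_x}+\|B-H\|_{L^{\gamma_0}_tW^{1,\infty}_x}\le\ve_*.\]
If $\alpha<2$, and $r\ge1$ and $\beta\in[0,1]$ satisfy $r(K_\alpha+\beta)<2+K_\alpha$, we may require in addition that $B\in L^r_tW^{\beta,\infty}_x$.
\end{thm}

\begin{cor}\label{cor}
Let $0<\alpha<3$ and $1\le\gamma<\gamma_\alpha$. Every smooth field $B_0$ is the initial data of infinitely many weak solutions in $L^\gamma_tW^{1,\infty}_x$ that violate the energy inequality. For $\alpha<2$ the same is true for every field $B_0\in L^2\cap L^{3/K_\alpha}$.
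\end{cor}

For the physical and the non-resistive equations this covers all data in $L^6$, hence all data in $H^1$. The next theorem reaches the Onsager exponent for magnetic helicity.

\begin{thm}\label{thm-hel}
Let $\nu=0$, $T>0$, $0<\beta<\frac13$ and $1\le\gamma<\frac53$. There is a weak solution
\[B\in L^3_tC^\beta_x\cap L^\gamma_tW^{1,\infty}_x\]
that vanishes for $t$ near $0$ and equals $(\sin x_3,\cos x_3,0)$ for $t$ near $T$. Its helicity changes from $0$ to $(2\pi)^3$.
\end{thm}

Each of the exponents $\frac43$, $\frac53$ and $\frac{2\alpha}{2\alpha-1}$ marks an obstruction.

\begin{thm}\label{thm-sharp}\leavevmode
\begin{itemize}
\item[(i)] If a smooth field $H$ is the limit in $L^{4/3}_tW^{1,\infty}_x$ of weak solutions with initial data $H(\cdot,0)$, then $H$ solves \eqref{emhd}.
\item[(ii)] If $\nu=0$, every weak solution $B\in L^{5/3}_tW^{1,\infty}_x$ with initial data $B_0$ satisfies $\mathcal H(B(t))=\mathcal H(B_0)$ for a.e.\ $t$.
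\item[(iii)] If $\nu>0$, $\alpha>\frac12$ and $\gamma>\frac{2\alpha}{2\alpha-1}$, the only weak solution in $L^\gamma_tW^{1,\infty}_x$ with zero initial data is $B=0$.
\end{itemize}
\end{thm}

\begin{rem}
By (i), the topology of approximation in Theorem \ref{thm-main}, which is that of \cite{Dai24}, cannot be strengthened to $\gamma_0=\frac43$. By (ii), the theorem fails for $\nu=0$ and $\gamma=\frac53$ whenever $\mathcal H(H(t))$ is not constant. By (iii), it fails for $\gamma>\gamma_\alpha$ when $\alpha\ge\frac54$.
\end{rem}

\begin{rem}
For $\nu>0$ and $\alpha<\frac54$ we do not know whether $\frac53$ is optimal; the LPS exponent at $\alpha=1$ is $2$. Our solutions are not claimed to lie in $L^\infty_tL^2_x$. We do not revisit the approximation in $L^\infty_tW^{1,p}_x$ proved in \cite{Dai24}. It cannot reach $p=\frac65$, because $W^{1,6/5}\subset L^2$.
\end{rem}

\subsection{Relevant previous work}
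De Lellis and Sz\'ekelyhidi \cite{DLS} used Beltrami waves to construct continuous dissipative Euler flows. The exponent $\frac13$ was reached in $L^1_tC^\beta_x$ in \cite{BDS}, and uniformly in time by Isett \cite{Is}. For the Navier--Stokes equation, non-uniqueness of weak solutions is due to Buckmaster and Vicol \cite{BV}. Cheskidov and Luo \cite{ChL} reached an LPS endpoint by temporal intermittency, and \cite{LQZZ} treats hyper-dissipation. Onsager-type results for ideal MHD, which has no Hall term, can be found in \cite{FLS,GS}.

In the presence of the Hall term, Dumas and Sueur \cite{DS} proved conservation of helicity under a condition of the type $L^3_tB^{1/3}_{3,c_0}$; see also \cite{DKL}. Dai and Liu \cite{DL} constructed non-resistive solutions in $C_tH^\beta_x$, for a small $\beta>0$, whose helicity is not constant. Continuous solutions are considered in \cite{dS}, stationary ones in \cite{Peng}, and the full Hall-MHD system in \cite{Dai21,PW,PWZ}. To our knowledge, \cite{Dai24} is the best earlier result in the scale $L^\gamma_tW^{1,\infty}_x$, and the exponent $\frac13$ for helicity was not known to be sharp.

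Our scheme for $\alpha<2$ combines several known ideas. Replacing impulsive forces, again and again, by impulses of higher frequency goes back to Shnirelman \cite{Sh}. The temporal corrector comes from \cite{ChL}. The waves are built by dispersive geometric optics (see \cite{DR}), and linear whistler packets were used by Jeong and Oh \cite{JO} to prove ill-posedness. Absorbing errors into the amplitudes by a finite iteration is an idea of K\"all\'en \cite{Ka}. The new ingredients are nonlinear whistler pulses carried by an auxiliary guide field, and a cost function which shows that these pulses lose no regularity. The range $2\le\alpha<3$ is a routine adaptation of \cite{ChL,Dai24,LQZZ}.

\section{The main inductive propositions and heuristic analysis}

\subsection{The relaxed system}
We work with
\begin{equation}\label{relax}
\partial_tB+\cD(B\otimes B)+\nu(-\Delta)^\alpha B=\cD R,
\end{equation}
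where $R$ is symmetric. Note that $\cD(\rho\,\Id)=0$ for any function $\rho$. For a field $B$ put $\cR B=\nabla v+(\nabla v)^T$ with $v=-\Delta^{-2}\nabla\times B$. Then $\cD\cR B=B$, and $\cR$ is a Fourier multiplier, homogeneous of degree $-2$.

Let $\PP_{\le N}$ have symbol $\chi(\zeta/N)$, where $0\le\chi\le1$ is smooth and radial, equals $1$ for $|\zeta|\le\frac12$ and vanishes for $|\zeta|\ge1$. Put $\PP_N=\PP_{\le2N}-\PP_{\le N}$. Sums over $N$ run over $1,2,4,\dots$. A function has \emph{frequency at most $\la$} if its spectrum lies in $\{|\zeta|\le\la\}$. We use Bernstein's inequalities freely; their constants do not depend on the period.

\subsection{Iteration statement}
\emph{Case I: $0<\alpha<2$.} Fix
\[K_\alpha<K<2,\qquad 0<\sigma\le\tfrac13(2-K),\]
an even integer $m\ge6/\sigma$, and a small $\eta_0>0$ to be chosen in Subsection \ref{sec-arc}. Below, $\la$ and $1/\eta$ are always powers of $2$.

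\begin{defn}
A field has \emph{level} $\la$ if it has frequency at most $\la$ and is bounded by $\la^K$.
\begin{itemize}
\item A \emph{jump} of level $\la$ is a pair $(B^-,B^+)$ of fields of level $\la$ with $B^+-B^-=\cD S$, where $S$ has frequency at most $\la$ and $\|S\|_\infty\le\la^{K-2}$. Its duration is $0$ and its size is $\eta=1$.
\item An \emph{arc} of level $\la$ and size $\eta\le\eta_0$ is a smooth solution $(B,R)$ of \eqref{relax} on a closed interval of duration at most $\eta\la^{-2-K}$, such that $B(t)$ has level $\la$, $R(t)$ has frequency at most $\la$, and $\|R\|_\infty\le\eta^m\la^{2K}$. Its endpoints are the initial and final values of $B$.
\end{itemize}
Jumps and arcs are called \emph{links}. The \emph{cost} of a link is $\eta^2\la^{-\sigma}$. A \emph{chain} is a finite sequence of links, each starting where the previous one ends. Costs and durations add. Running the links one after another gives a piecewise smooth function of time, the \emph{path} of the chain.
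\end{defn}

\begin{prop}[Main iteration, case I]\label{prop1}
There are $\Lambda$ and $\la_0$, independent of $\nu\in[0,1]$, with the following property. Any link of level $\la\ge\la_0$ can be replaced by a chain with the same endpoints, with all levels at least $\la$, and with at most half the cost. Moreover:
\begin{itemize}
\item[(i)] For an arc of size $\eta$, the duration is unchanged. The path changes by a field $z$ of frequency at most $\la$ with $\|z\|_\infty\le\eta\la^K$.
\item[(ii)] For a jump, the new duration lies in $(0,\la^{-2-K}]$, and all new arcs have level $\Lambda\la$.
\end{itemize}
\end{prop}

\emph{Case II: $2\le\alpha<3$.} Here a statement of the usual form suffices.

\begin{prop}[Main iteration, case II]\label{prop2}
Let $1\le\gamma<\gamma_\alpha$ and $\ve>0$. For every smooth solution $(B,R)$ of \eqref{relax} on $[0,T]$ there is another one, $(B',R')$, with $B'(0)=B(0)$ and
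\[\|R'\|_{L^1_{t,x}}+\|B'-B\|_{L^\gamma_tW^{1,\infty}_x}\le\ve,\qquad \|B'-B\|_{L^2_{t,x}}^2\le C_T\big(\|R\|_{L^1_{t,x}}+\ve\big).\]
\end{prop}

\subsection{Heuristics}
This subsection is not used in the proofs. A field of level $\la$ evolves on the time scale $\la^{-2-K}$, on which resistivity is negligible if $K>2\alpha-2$. One event of this duration contributes $\la^{r(K+\beta)-2-K}$ to $\int\|B\|^r_{W^{\beta,\infty}}dt$. If each level carries only a few events, we arrive at the condition $r(K+\beta)<2+K$.

Now normalize a jump to level $1$. Waves of frequency $\mu$ and amplitude $a$ carry out the jump in time $a^{-2}$. Whistler waves travel at speed $\mu$, so they stay in place when $a^2\gtrsim\mu$. Switching them on and off takes a few jumps of frequency $\mu$ and amplitude $a$. This explains the restriction $K>\frac12$.

There are two difficulties. The waves last much longer than their own nonlinear time scale, so they must solve the equation to very high order. Also, their self-interaction is controlled only through dispersion, which degenerates where the background field vanishes. We remove the zeros by adding a guide field, at the price of two cheap jumps.

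\section{Proof of main results}

\subsection{From links to weak solutions}
In this subsection $\alpha<2$. Call $(r,\beta)\in[1,\infty)\times[0,1]$ \emph{admissible} if
\[\kappa(r,\beta):=2+K-r(K+\beta)\ge\sigma.\]
The pairs $(2,\sigma)$ and $(\gamma_0,1)$, $\gamma_0<\frac43$, are admissible. Let $\mathcal X$ be the intersection of the spaces $L^r_tW^{\beta,\infty}_x$ over all admissible pairs.

\begin{lem}\label{le-real}
The endpoints $B^\pm$ of a link of level $\la\ge\la_0$, size $\eta$ and duration $h$ are joined by a weak solution $B$ in a time $h_*\in[h,h+2\eta^2\la^{-2-K}]$. For every admissible pair,
\[\int_0^{h_*}\|B(t)-B^-\|_{W^{\beta,\infty}}^r\,dt\le C\eta^2\la^{-\kappa(r,\beta)},\]
with $C$ independent of the link and of $\nu$.
\end{lem}

\begin{proof}
Let $\mathcal C_0$ be the given link. Obtain $\mathcal C_{q+1}$ by applying Proposition \ref{prop1} to every link of $\mathcal C_q$. Write $\la'$ and $\eta'$ for the level and size of a link of $\mathcal C_q$. Since $\la'\ge\la$,
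\begin{equation}\label{sum}
\sum_{\mathcal C_q}(\eta')^2(\la')^{-\kappa}\le2^{-q}\eta^2\la^{-\kappa}\qquad\text{for all }\kappa\ge\sigma.
\end{equation}
Let $B_q$ and $h_q$ be the path and the duration of $\mathcal C_q$. Taking $\kappa=2+K$ shows that $h_q$ increases to a limit $h_*$ in the stated range.

The integral $I_q=\int_0^{h_q}\|B_q-B^-\|^r_{W^{\beta,\infty}}dt$ is a sum of contributions of the links, and these are unaffected by time translations. A field of level $\la'$, such as $B^-$, has $W^{\beta,\infty}$ norm $\lesssim(\la')^{K+\beta}$. By (i) and (ii) of Proposition \ref{prop1}, replacing one link therefore increases $I_q$ by at most $C(\eta')^2(\la')^{-\kappa(r,\beta)}$. For a jump, $I_0=0$. For an arc, \eqref{relax} gives $\|\partial_tB_0\|_\infty\lesssim\la^{2+2K}$, so $I_0\lesssim\eta^{1+r}\la^{-\kappa(r,\beta)}$. By \eqref{sum},
\begin{equation}\label{Iq}
\sup_qI_q\le C\eta^2\la^{-\kappa(r,\beta)}.
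\end{equation}

Extend $B_q$ by $B^+$ to $[0,h_*]$. Taking $\kappa=2-K$ in \eqref{sum} gives
\[\sum_{\text{jumps of }\mathcal C_q}\|S\|_\infty+\sum_{\text{arcs of }\mathcal C_q}\int\|R\|_\infty\,dt\le2^{-q}.\]
Hence $B_q$ satisfies \eqref{weak} on $[0,h_*]$ up to an error that tends to $0$ for each $\varphi$. By \eqref{Iq}, the sequence $B_q$ is bounded in $L^2_tC^\sigma_x$. The equation then shows that each Fourier coefficient of $B_q$ is bounded in $BV(0,h_*)$, and so is precompact in $L^2(0,h_*)$. The high frequencies are uniformly small in $L^2_{t,x}$. Thus a subsequence converges in $L^2_{t,x}$, and in $L^2_x$ for a.e.\ $t$. The limit satisfies \eqref{weak}. The estimate follows from \eqref{Iq}, lower semicontinuity and Fatou's lemma.
\end{proof}

\begin{lem}\label{le-join}
Let $U^\pm$ be fields, with $U^-\in L^2\cap L^{3/K_\alpha}$ and $U^+$ a trigonometric polynomial. For $1\le\gamma_0<\frac43$ and $\ve>0$, some $B\in\mathcal X$ joins $U^-$ to $U^+$ in time at most $\ve$, with $\int\|B\|_{W^{1,\infty}}^{\gamma_0}dt\le\ve$.
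\end{lem}

\begin{proof}
We have $\|\PP_{\le N}U^-\|_\infty\lesssim N^{K_\alpha}$ and $\|\cR\PP_NU^-\|_\infty\lesssim N^{K_\alpha-2}$. So for large $N$ the pair $(\PP_{\le2N}U^-,\PP_{\le N}U^-)$ is a jump of level $2N$. By Lemma \ref{le-real}, its endpoints are joined in time $\lesssim N^{-2-K}$ by a solution with $\int\|B\|^r_{W^{\beta,\infty}}dt\lesssim N^{-\sigma}$ for each admissible pair. Concatenate these solutions for all $N\ge N_1$, in decreasing order of $N$. The result lies in $\mathcal X\subset L^2_{t,x}$. It joins $U^-$ to $\PP_{\le N_1}U^-$, because $\PP_{\le N}U^-\to U^-$ in $L^2$. Its duration and norms tend to $0$ as $N_1\to\infty$. We may therefore assume that $U^-$ is a trigonometric polynomial too.

Put $a=(1+\|\cR(U^+-U^-)\|_\infty)\la^{2-K}$. For large $\la$, the pair $(U^-/a,U^+/a)$ is a jump of level $\la$. Let $\widetilde B$ be given by Lemma \ref{le-real} with $\nu/a$ in place of $\nu$. Then $B(t)=a\widetilde B(at)$ solves \eqref{emhd} and joins $U^-$ to $U^+$ in time at most $2\la^{-4}$. Moreover
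\[\int\|B-U^-\|^{\gamma_0}_{W^{1,\infty}}dt\lesssim a^{\gamma_0-1}\la^{\gamma_0(K+1)-2-K}\lesssim\la^{3\gamma_0-4}.\]
It remains to take $\la$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The $L^1_tL^2_x$ norm is controlled by the $L^{\gamma_0}_tW^{1,\infty}_x$ norm, so we only estimate the latter. Let $\ve\in(0,1)$.

\emph{Case I.} Choose $K$ so close to $K_\alpha$, and $\sigma$ so small, that $(\gamma,1)$ and $(r,\beta)$ are admissible. Fix $N$ with $\sup_t\|H-\PP_{\le N}H\|_{W^{1,\infty}}\le\ve$. For $t'\in[0,T]$ define
\[U_0=\PP_{\le N}H(t'),\qquad (n+1)U_{n+1}=-\nu(-\Delta)^\alpha U_n-\cD\sum_{i+j=n}U_i\otimes U_j.\]
The polynomial $\sum_{n\le m+1}t^nU_n$ solves \eqref{relax} with $R=O(t^{m+1})$, obtained by applying $\cR$ to its residual. All frequencies and constants here are bounded uniformly in $t'$. Hence for one large $\la$ and all small $\eta$, this polynomial is an arc of level $\la$ and size $\eta$ on $[0,h]$, where $h=\eta\la^{-2-K}$. For small $\eta$ we have $h\le\ve$, and Lemma \ref{le-real} gives a solution in $\mathcal X$ that joins $U_0$ to a trigonometric polynomial in a time between $h$ and $2h$, with
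\begin{equation}\label{stay}
\int\|B-\PP_{\le N}H(t')\|^{\gamma_0}_{W^{1,\infty}}dt\le C_\la\eta h\le\ve h.
\end{equation}

Start from $H(0)$ at $t_0=0$. Suppose that $B$ has been built up to a time $t_i<T$. By Lemma \ref{le-join}, join its endpoint to $\PP_{\le N}H(t_i)$ in time at most $\ve h$, with $\int\|B\|^{\gamma_0}_{W^{1,\infty}}dt\le\ve h$. Then run the solution in \eqref{stay} with $t'=t_i$. This brings us to a time $t_{i+1}\in[t_i+h,t_i+3h]$, and
\[\int_{t_i}^{\min\{t_{i+1},T\}}\|B-H\|^{\gamma_0}_{W^{1,\infty}}dt\le C_H\ve h.\]
We reach $T$ after at most $T/h+1$ steps. The resulting solution lies in $\mathcal X$ and satisfies $\|B-H\|^{\gamma_0}_{L^{\gamma_0}_tW^{1,\infty}_x}\le C_H(T+1)\ve$.

\emph{Case II.} Start from $B_0=H$ and $R_0=H\otimes H+\cR(\partial_tH+\nu(-\Delta)^\alpha H)$. Apply Proposition \ref{prop2} repeatedly, with $4^{-q}\ve$ at step $q\ge1$. Then $R_q\to0$ in $L^1_{t,x}$, and $B_q$ converges in $L^2_{t,x}\cap L^\gamma_tW^{1,\infty}_x$. The limit is a weak solution with data $H(0)$, within $\ve$ of $H$ in $L^\gamma_tW^{1,\infty}_x$.

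In both cases the theorem follows by taking $\ve$ small.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $G=(\sin x_3,\cos x_3,0)$. For smooth $B_0$, apply Theorem \ref{thm-main} to $H_j=B_0+jtG$, $j\in\mathbb N$, with $\ve_*<\frac12\|tG\|_{L^1_tL^2_x}$. The solutions obtained are distinct. Their $L^1_tL^2_x$ norms tend to infinity, so all but finitely many violate the energy inequality. For rough data, first join $B_0$ to $0$ in time at most $T/2$ by Lemma \ref{le-join}, and then argue in the same way on the remaining interval.\qed

\subsection{Proof of Theorem \ref{thm-hel}}
Choose $K$ and $\sigma$ so that $(3,\beta)$ and $(\gamma,1)$ are admissible. Since $\nabla\times G=G$, the field $G$ is a stationary solution with $\mathcal H(G)=(2\pi)^3$. Join $0$ to $G$ in time at most $T/2$ by Lemma \ref{le-join}. Extend this solution by $0$ to the left and by $G$ to the right.\qed

\subsection{Proof of Theorem \ref{thm-sharp}}
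We use the elementary bound
\begin{equation}\label{dyadic}
\sum_N\min\{XN^a,YN^{-2}\}\lesssim X^{\frac2{a+2}}Y^{\frac a{a+2}},\qquad 1\le a\le2.
\end{equation}
Each $\PP_NB$ is absolutely continuous in time and obeys Duhamel's formula. The operator $e^{-\nu t(-\Delta)^\alpha}\PP_N\cD$ has norm $\lesssim N^2e^{-c\nu tN^{2\alpha}}$ on $L^1$.

(i) Let $B$ be a weak solution with data $H(0)$. Put $z=B-H$, $I=\|z\|^2_{L^2_{t,x}}$ and $g(t)=\|z(t)\|_{W^{1,\infty}}$. Duhamel's formula gives $\|\PP_Nz(t)\|_1\le C_H(1+I)N^2$. Also $\|\PP_Nz\|_\infty\lesssim g/N$. By \eqref{dyadic},
\begin{equation}\label{start}
\|z(t)\|_2^2\lesssim\sum_N\min\{(1+I)gN,\,g^2N^{-2}\}\lesssim(1+I)^{\frac23}g(t)^{\frac43}.
\end{equation}
Thus $I\lesssim(1+I)^{2/3}\|g\|_{L^{4/3}}^{4/3}$. Convergence to $H$ in $L^{4/3}_tW^{1,\infty}_x$ therefore forces convergence in $L^2_{t,x}$, and we can pass to the limit in \eqref{weak}.

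(ii) Now put $g=\|B\|_{W^{1,\infty}}\in L^{5/3}(0,T)$. Constants may depend on $B$. Suppose that
\begin{equation}\label{boot}
\|B(t)\|_2\le Mg(t)^\theta\quad\text{for a.e. }t,
\end{equation}
where $M\ge1$ and $\frac13<\theta\le\frac23$. The proof of \eqref{start}, applied to $B$, gives this for $\theta=\frac23$. Put $b=\frac23-\theta$ and $y_N=\|\PP_NB\|_2$. The Hall term equals $\nabla\times(B\cdot\nabla B)$, so $|y_N'|\lesssim NMg^{1+\theta}$. Also $y_N\lesssim g/N$. Hence
\[|(y_N^{1+b})'|\lesssim MN^{1-b}g^{\frac53},\qquad\text{and so}\qquad\sup_ty_N^{1+b}\lesssim MN^{1-b}.\]
Now \eqref{dyadic} with $a=2\frac{1-b}{1+b}$ gives $\|B\|_2\le CM^{1/2}g^{(1-b)/2}$, where $C\ge1$ does not depend on $M$ or $\theta$. So \eqref{boot} holds with $(CM^{1/2},\frac\theta2+\frac16)$ in place of $(M,\theta)$. Iterating, we get $\|B\|_2\le C^2g^{1/3}$ a.e. Finally,
\[\frac d{dt}\mathcal H(\PP_{\le N}B)=-2\int_{\T^3}\PP_{\le N}B\cdot\PP_{\le N}(B\cdot\nabla B)\,dx.\]
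The right side is $\lesssim g\|B\|_2^2\lesssim g^{5/3}$ in absolute value. For a.e.\ $t$ it tends to $-2\int B\cdot(B\cdot\nabla B)\,dx=0$. Dominated convergence completes the proof.

(iii) We may assume $\gamma<\infty$. The conjugate exponent satisfies $\gamma'<2\alpha$. Let $g$ be as in (ii) and $I(t)=\int_0^t\|B\|_2^2$. Duhamel's formula and Young's inequality give $\|\PP_NB\|_{L^{\gamma'}(0,t;L^1)}\lesssim N^{2-2\alpha/\gamma'}I(t)$. Hence
\[I(t)\lesssim\sum_N\|\PP_NB\|_{L^{\gamma'}(0,t;L^1)}\|\PP_NB\|_{L^\gamma(0,t;L^\infty)}\lesssim I(t)\|g\|_{L^\gamma(0,t)}\sum_NN^{1-\frac{2\alpha}{\gamma'}}.\]
The sum converges. So $B=0$ on any initial interval on which $\|g\|_{L^\gamma}$ is below a fixed constant. Finitely many repetitions cover $[0,T]$.\qed

\section{Proof of the iteration proposition of case I: whistler pulses}

\subsection{Replacing an arc}\label{sec-arc}
Cut the time interval into $2^{10}$ equal pieces. On the piece $[t_i,t_{i+1}]$ put
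\[S(t)=\int_{t_i}^tR\,dt',\qquad z=-\cD S,\qquad B'=B+z.\]
Then $B'$ solves \eqref{relax} with
\[R'=B'\otimes B'-B\otimes B-\nu(-\Delta)^\alpha S,\]
which has frequency at most $2\la$. Since $2\alpha-2\le K$,
\[\|S\|_\infty\le\eta^{m+1}\la^{K-2},\qquad\|z\|_\infty\le C\eta^{m+1}\la^K,\qquad\|R'\|_\infty\le C\eta^{m+1}\la^{2K}.\]
Fix $\eta_0\le2^{-12}$ with $C\eta_0\le64^{-m}$. Then $\|z\|_\infty\le\eta\la^K$. As $2^{2+K}\le16$, each $(B',R')$ is an arc of level $2\la$ and size $\eta/64$. It starts at $B(t_i)$. We follow it by the pair $(B'(t_{i+1}),B(t_{i+1}))$, which is a jump of level $\eta^{-m/2}\la$ with tensor $S(t_{i+1})$. Since $m\sigma\ge6$, the total cost is at most
\[2^{10}\big((\eta/64)^2+\eta^3\big)\la^{-\sigma}\le\tfrac12\eta^2\la^{-\sigma}.\]
This proves Proposition \ref{prop1} for arcs.

\subsection{The guide field}\label{sec-guide}
The rest of this section treats a jump of level $\la$. We take $\nu=0$ until the last paragraph. Then \eqref{relax} is invariant under
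\[B\mapsto\la^{-K}B(x/\la,t/\la^{2+K}),\qquad R\mapsto\la^{-2K}R(x/\la,t/\la^{2+K}).\]
This change of variables divides all levels by $\la$ and turns the period into $2\pi\la$. So we are given a jump $B^+-B^-=\cD S$ of level $1$, and we need a chain of cost at most $\frac12$ and duration at most $1$. No constant below depends on $\la$ or on the jump.

Let $G_0=3(\sin N_0x_3,\cos N_0x_3,0)$. Since $\|\cR G_0\|_\infty\lesssim N_0^{-2}$, we can fix a power $N_0$ of $2$ such that $(B^-,B^-+G_0)$ and $(B^++G_0,B^+)$ are jumps of level $N_0$, with total cost $2N_0^{-\sigma}\le\frac14$.

Let $1/\de$ be a large power of $2$. We go from $B^-+G_0$ to $B^++G_0$ in $\de^{-3}$ equal steps
\begin{equation}\label{step}
U\longrightarrow U+\de^3\cD S.
\end{equation}
In each step $U-G_0$ is a convex combination of $B^\pm$. Thus $U$ and $S$ have frequency at most $N_0$, and
\[2\le|U|\le4,\qquad|S|\le1.\]
We carry out \eqref{step} by $J$ consecutive pulses, one for each direction $\xi_j$ of Lemma \ref{le-geo}. Fix an integer $p$ and set
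\begin{equation}\label{para}
p\ge\max\Big\{6,\frac4\sigma,\frac5{K-1/2}\Big\},\qquad\mu=\de^{-p},\qquad h=\frac{\de^3}\mu,\qquad\Lambda=\frac\mu\de.
\end{equation}
Each pulse has frequency about $\mu$ and duration $h$.

\subsection{Building blocks}
A \emph{profile} is a smooth function of $(x,\theta,s)$, with $s\in[0,1]$, that is $2\pi\la$-periodic in $x$ and $2\pi$-periodic in $\theta$. Its mean in $\theta$ is denoted by $\langle\cdot\rangle$. On profiles, $\nabla$ acts in $x$ only. We write $f=O(a)$ if each derivative of $f$, of any order $\ge0$, is bounded by a constant times $a$, uniformly in small $\de$ and in $\la$, $U$, $S$. For example, $U,S=O(1)$.

For $k\ne0$, the Hermitian map $v\mapsto ik\times v$ has simple eigenvalues $l|k|$, $l\in\{-1,0,1\}$. If $v$ is an eigenvector for $l|k|$, the operator
\[\mathcal L_kY=\partial_\theta(k\times\partial_\theta Y-|k|Y)\]
multiplies $ve^{in\theta}$ by $in(nl-1)|k|$. Let $\mathcal G_k$ be its inverse on the modes where this number is nonzero, and $0$ on the other modes. It preserves real functions. It is a sum of three bounded Fourier multipliers in $\theta$, with matrix coefficients that are smooth in $k$.

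For $k$ near $\xi_j$, choose smoothly a positive orthonormal frame $(e_1,e_2,k/|k|)$. Put
\[E(k)=e_1+ie_2,\qquad\ell_k(X)=\langle e^{-i\theta}\,\overline{E(k)}\cdot X\rangle.\]
Then $ik\times E=|k|E$. For $c\in\mathbb C$, the wave $Y^0=\Re(cEe^{i\theta})$ satisfies
\begin{equation}\label{wave}
k\times\partial_\theta Y^0=|k|Y^0,\qquad\ell_k(Y^0)=c,\qquad|k|^2\langle Y^0\otimes Y^0\rangle=\tfrac12|c|^2(|k|^2\Id-k\otimes k).
\end{equation}
Every real $X$ with $\langle X\rangle=0$ splits as
\begin{equation}\label{split}
X=\mathcal L_k\mathcal G_kX+\Re\big(\ell_k(X)Ee^{i\theta}\big).
\end{equation}

\subsection{Perturbations of the magnetic field}
We first compute the residual of a single pulse. Take a direction $\xi=\xi_j$, a real function $\psi(x,s)$, a field $\bar B(x,s)$, and a real vector profile $Y$ with $\langle Y\rangle=0$. For $0\le t\le h$ write
\[s=t/h,\qquad k=\xi+\de^2\nabla\psi,\qquad[f](x,t)=f\big(x,\mu(\xi\cdot x+\de^2\psi),s\big).\]
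The function $[f]$ is $2\pi\la$-periodic. The pulse is the field
\[\widetilde B=\bar B+\mu^{-\frac12}\nabla\times[Y]=\bar B+\mu^{\frac12}[W],\qquad W=k\times\partial_\theta Y+\mu^{-1}\nabla\times Y.\]
Since $\mu k\cdot W=k\cdot(\nabla\times Y)$, we have $[W]\cdot\nabla[W]=[Q]$, where
\[Q=W\cdot\nabla W+\big(k\cdot(\nabla\times Y)\big)\partial_\theta W.\]
Since $\nabla\times k=0$, we have $\div W=-\partial_\theta\big(k\cdot(\nabla\times Y)\big)$. Integration by parts in $\theta$ then gives $\langle Q\rangle=\div\langle W\otimes W\rangle$. Define
\begin{align*}
M&=\langle W\otimes W\rangle+\mu^{-1}\bar B\otimes\bar B,\\
F&=(k\cdot\bar B)\nabla\times\partial_\theta Y+\bar B\cdot\nabla W+W\cdot\nabla\bar B,\\
X&=\partial_sY+\de^3F+\de^3\mu^{\frac12}(Q-\langle Q\rangle).
\end{align*}
Then $\langle X\rangle=0$, and
\begin{align*}
\widetilde B\cdot\nabla\widetilde B&=\mu\div M+\big[\mu^{\frac32}(k\cdot\bar B)\,k\times\partial_\theta^2Y+\mu^{\frac12}F+\mu(Q-\langle Q\rangle)\big],\\
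\mu^{-\frac12}\partial_t[Y]&=\de^{-3}\mu^{\frac12}\big[\partial_sY+\de^2\mu\,\partial_s\psi\,\partial_\theta Y\big].
\end{align*}
Taking the curl of the sum, we obtain the exact identity
\begin{equation}\label{resid}
\partial_t\widetilde B+\cD(\widetilde B\otimes\widetilde B)=\partial_t\bar B+\mu\cD M+\de^{-3}\mu^{\frac12}\nabla\times[\mathcal O],
\end{equation}
where
\[\mathcal O=X+\de^3\mu(k\cdot\bar B)\mathcal L_kY+\de^2\mu\big(\partial_s\psi+\de(k\cdot\bar B)|k|\big)\partial_\theta Y.\]

We now construct all $J$ pulses together. The unknown is
\[Z=\big(\Theta,(\psi_j,\Sigma_j,d_j,V_j)_{1\le j\le J}\big).\]
Here $\Theta(x)$ and $\Sigma_j(x,s)$ are symmetric tensors, $\psi_j(x,s)$ is real, $d_j(x,s)$ is complex, and $V_j$ is a real vector profile with $\langle V_j\rangle=0$. With $\Gamma_j$ from Lemma \ref{le-geo}, the $j$-th pulse is given by $\xi_j$, $\psi_j$ and
\begin{align*}
\bar B_j&=U+\de^2\cD\Big(\Sigma_j+\sum_{i<j}\Sigma_i|_{s=1}\Big),& c_j&=\Gamma_j(U,S+\Theta)+\de d_j,\\
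Y_j&=Y_j^0+\de^{-1}\mu^{-\frac12}V_j,& Y^0_j&=\Re\big(c_jE(k_j)e^{i\theta}\big).
\end{align*}

Call an expression $\mathcal F(Z)$ \emph{regular} if, for all $Z,Z'=O(1)$ and all $n\ge0$,
\[\mathcal F(Z)=O(1),\qquad\text{and}\qquad Z-Z'=O(\de^n)\ \Longrightarrow\ \mathcal F(Z)-\mathcal F(Z')=O(\de^n).\]
Regularity is preserved by sums, products, bounded scalar factors, derivatives, integration and evaluation in $s$, bounded Fourier multipliers in $\theta$, and composition with fixed smooth functions. Loss of derivatives is harmless, since $O(\cdot)$ controls all of them. Note that $\de^{-3}\mu^{-1/2}\le1$ by \eqref{para}.

\begin{lem}\label{le-reg}
The expression $\de^{-3}\mu^{-1/2}X_j$ is regular. There are regular $f_j$ and $\mathcal N_j$ with
\begin{align}
\ell_{k_j}(X_j)&=\de\,\partial_sd_j+\de^2f_j,\label{reg1}\\
M_j&=\tfrac12\Gamma_j(U,S+\Theta)^2\big(|\xi_j|^2\Id-\xi_j\otimes\xi_j\big)+\de\mathcal N_j.\label{reg2}
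\end{align}
\end{lem}

\begin{proof}
We drop the index $j$. The first claim is clear, because $Y$, $F$ and $Q$ are regular.

Write $Q=\mathcal Q(Y,Y)$, where $\mathcal Q$ is a bilinear differential expression whose coefficients do not depend on $\theta$. Then $\mathcal Q(Y^0,Y^0)$ contains only the harmonics $0$ and $\pm2$, so $\ell_k$ annihilates it. Also $\partial_sc=\de\partial_sd$ and $\partial_sk=\de^2\nabla\partial_s\psi$. Hence \eqref{reg1} holds with
\[f=\tfrac12c\,\overline E\cdot E'(k)\nabla\partial_s\psi+\ell_k\Big(\de^{-3}\mu^{-\frac12}\partial_sV+\de F+\mathcal Q(Y^0,V)+\mathcal Q(V,Y)\Big).\]
By \eqref{wave} and Taylor's formula at $k=\xi$, the profile $W$ differs from $|\xi|\Gamma(U,S+\Theta)\Re(E(\xi)e^{i\theta})$ by $\de$ times a regular expression. The last identity of \eqref{wave} now gives \eqref{reg2}.
\end{proof}

Fix $\omega\in C^\infty(\mathbb R)$ with $\omega(y)=1/y$ for $|y|\ge\frac12$. Consider the system
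\begin{equation}\label{fix}
\begin{gathered}
\psi_j=-\de\int_0^s(k_j\cdot\bar B_j)|k_j|\,ds',\qquad\Sigma_j=-\de\int_0^sM_j\,ds',\qquad d_j=-\de\int_0^sf_j\,ds',\\
V_j=-\de\,\omega(k_j\cdot\bar B_j)\,\mathcal G_{k_j}\big(\de^{-3}\mu^{-\frac12}X_j\big),\qquad\Theta=\de\sum_j\int_0^1\mathcal N_j\,ds.
\end{gathered}
\end{equation}
By Lemma \ref{le-reg}, it has the form $Z=\de\mathcal F(Z)$ with $\mathcal F$ regular. Define $Z^0=0$ and $Z^{n+1}=\de\mathcal F(Z^n)$. By induction, $Z^n=O(\de)$ and $Z^{n+1}-Z^n=O(\de^{n+1})$ for each fixed $n$.

From now on $Z=Z^n$, where $n$ will be fixed in Subsection \ref{sec-para} independently of $\de$. Constants may depend on $n$. Thus \eqref{fix} holds up to errors $O(\de^{n+1})$. Since $\Sigma_j|_{s=0}=0$ exactly,
\begin{equation}\label{match}
\bar B_1|_{s=0}=U,\qquad\bar B_{j+1}|_{s=0}=\bar B_j|_{s=1}.
\end{equation}

\begin{lem}\label{le-pulse}
For small $\de$,
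\begin{gather*}
\partial_t\widetilde B_j+\cD(\widetilde B_j\otimes\widetilde B_j)=\mathcal E_j,\qquad\partial_t\bar B_j+\mu\cD M_j=\cD\mathcal E_j',\\
\bar B_J|_{s=1}=U+\de^3\cD S+\cD\mathcal E'',
\end{gather*}
where the fields $\mathcal E_j$ and the symmetric tensors $\mathcal E'_j$, $\mathcal E''$ are bounded by $C\mu^3\de^n$.
\end{lem}

\begin{proof}
The second identity holds with $\mathcal E_j'=\mu\de^{-1}(\partial_s\Sigma_j+\de M_j)=O(\mu\de^n)$.

For the third, note that $|S+\Theta|\le2$ for small $\de$. We use \eqref{fix}, \eqref{reg2} and Lemma \ref{le-geo}. Modulo multiples of $\Id$ and errors $O(\de^n)$, they give
\[\sum_j\Sigma_j|_{s=1}=-\de\sum_j\int_0^1M_j\,ds=\de\Big(S+\Theta-\de\sum_j\int_0^1\mathcal N_j\,ds\Big)=\de S.\]

For the first identity, by \eqref{resid} it suffices to show that $\mathcal O_j=O(\mu\de^n)$. Consider the open set $\Omega_j=\{x:|\xi_j\cdot U(x)|<1\}$, on which $\Gamma_j(U,\cdot)=0$. If $d_j$ and $V_j$ vanish for $x\in\Omega_j$, then so do $Y_j$, $X_j$ and $f_j$. By induction, this is the case for every iterate. Outside $\Omega_j$ we have $|k_j\cdot\bar B_j|\ge\frac12$ for small $\de$. Hence $(k_j\cdot\bar B_j)\,\omega(k_j\cdot\bar B_j)=1$ on the support of $X_j$.

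Now use $\mathcal L_{k_j}Y_j^0=0$, the equation for $V_j$, and \eqref{split}:
\begin{align*}
X_j+\de^3\mu(k_j\cdot\bar B_j)\mathcal L_{k_j}Y_j&=X_j-\mathcal L_{k_j}\mathcal G_{k_j}X_j+O(\mu\de^n)\\
&=\Re\big(\ell_{k_j}(X_j)Ee^{i\theta}\big)+O(\mu\de^n).
\end{align*}
By \eqref{reg1} and the equation for $d_j$, we have $\ell_{k_j}(X_j)=O(\de^n)$. The remaining term of $\mathcal O_j$ is $O(\mu\de^n)$ by the equation for $\psi_j$.
\end{proof}

\subsection{New stress tensor and its estimate}
Let $P=\PP_{\le\Lambda/2}$ and $P_0=\PP_{\le\de\mu}$. We truncate the pulses by setting
\[B_j=P\bar B_j+\mu^{\frac12}(P-P_0)[W_j]=P_0\bar B_j+(P-P_0)\widetilde B_j.\]
By Lemma \ref{le-pulse}, $\partial_tB_j+\cD(B_j\otimes B_j)=\cD R_j$ with
\[R_j=B_j\otimes B_j-P(\widetilde B_j\otimes\widetilde B_j)+P_0(\widetilde B_j\otimes\widetilde B_j-\mu M_j)+P_0\mathcal E_j'+\cR(P-P_0)\mathcal E_j.\]
Both $B_j$ and $R_j$ have frequency at most $\Lambda$.

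We have $\langle W_j\rangle=0$, and $\widetilde B_j\otimes\widetilde B_j-\mu M_j=\mu[f]$ for a profile $f=O(1)$ with $\langle f\rangle=0$. By Lemma \ref{le-osc}, the three quantities
\[B_j-\widetilde B_j,\qquad(1-P)(\widetilde B_j\otimes\widetilde B_j),\qquad P_0(\widetilde B_j\otimes\widetilde B_j-\mu M_j)\]
are bounded by $C_l\de^l$ for every $l$. The operator $\cR(P-P_0)$ has norm $\lesssim(\de\mu)^{-2}$ on $L^\infty$. Therefore
\begin{equation}\label{est-arc}
\|B_j\|_\infty\le C\mu^{\frac12},\qquad\|R_j\|_\infty\le C\mu^3\de^n.
\end{equation}

Next, $B_j-P\bar B_j=\cD\big(\mu^{1/2}\cR(P-P_0)[W_j]\big)$. Also $PU=U$ and $PS=S$ for small $\de$. Consider the $J+1$ pairs
\begin{equation}\label{pairs}
(U,B_1(0)),\qquad(B_j(h),B_{j+1}(0))\quad(1\le j<J),\qquad(B_J(h),U+\de^3\cD S).
\end{equation}
By \eqref{match} and Lemma \ref{le-pulse}, the difference within each pair is $\cD S'$, where $S'$ has frequency at most $\Lambda$ and
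\begin{equation}\label{est-jump}
\|S'\|_\infty\le C\de^{-2}\mu^{-\frac32}+C\mu^3\de^n.
\end{equation}

\subsection{Choice of parameters}\label{sec-para}
Put $\eta=\de^4\Lambda^{-4}=\de^{4p+8}$ and $n=3p+m(4p+8)+1$, so that $\mu^3\de^n=\de\eta^m$. All constants $C$ are now fixed. By \eqref{para},
\[\Lambda^K\ge\de^{-5}\mu^{\frac12},\qquad\Lambda^{K-2}\ge\de^2\mu^{K-2}\ge\de^{-3}\mu^{-\frac32},\qquad\Lambda^{-\sigma}\le\de^4.\]
Take $\de$ small. By \eqref{est-arc} and \eqref{est-jump}, each $B_j(t)$ has level $\Lambda$, the pairs \eqref{pairs} are jumps of level $\Lambda$, and $\|R_j\|_\infty\le\frac12\eta^m$. Cut each pulse into $\Lambda^4/\eta$ equal pieces. They are arcs of level $\Lambda$ and size $\eta\le\eta_0$, and together they cost at most $\Lambda^4\eta=\de^4$.

Do this for all $\de^{-3}$ steps \eqref{step}, and add the two jumps of Subsection \ref{sec-guide}. We obtain a chain from $B^-$ to $B^+$ with
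\[\text{cost}\le\tfrac14+(2J+1)\de,\qquad\text{duration}=J\de^{-3}h=J/\mu.\]
Fix $\de$ so small that these are at most $\frac12$ and $1$ respectively. This fixes $\Lambda$ and $\eta$, independently of $\la$.

Finally, return to the original variables and to general $\nu\in[0,1]$. Each new arc has level $\la'=\Lambda\la$ and a stress bounded by $\frac12\eta^m(\la')^{2K}$. It solves \eqref{relax} once we add $\nu(-\Delta)^\alpha\cR B$ to its stress. Since $K>\max\{0,2\alpha-2\}$,
\[\|\nu(-\Delta)^\alpha\cR B\|_\infty\le C(\la')^K\sum_{N\le2\la'}N^{2\alpha-2}\le\tfrac12\eta^m(\la')^{2K}\]
for $\la\ge\la_0$, with $\la_0$ independent of $\nu$. Proposition \ref{prop1} is proved.\qed

\section{Proof of the iteration proposition of case II: Mikado flows}

\subsection{Building blocks}
Since $2\le\alpha<3$ and $\gamma<\frac{2\alpha}{2\alpha-1}$, we can fix $d$ and $p>1$ with
\begin{equation}\label{para2}
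2\alpha-4<d<2,\qquad1+\frac d2+\alpha-\frac{2\alpha}\gamma<0,\qquad\alpha-2+d\Big(\frac12-\frac1p\Big)<0.
\end{equation}
Let $\mu$ be large and $n=\lceil\mu^{1-d/2}\rceil$. Take a radial bump of radius $1/\mu$ in the plane orthogonal to $\xi_j$, extend it as a constant along $\xi_j$, and periodize it with period $2\pi/n$. Its support has measure $\sim\mu^{-d}$. A suitable multiple $\Phi_j$ of this function satisfies
\[\xi_j\cdot\nabla\Phi_j=0,\qquad\|\nabla^l\Phi_j\|_{L^q}\lesssim\mu^{l-2+d(\frac12-\frac1q)}\quad(l\ge0,\ 1\le q\le\infty),\]
and $\phi_j=-\Delta\Phi_j$ has mean square $1$. The fields $\phi_j\xi_j$ are concentrated Mikado flows \cite{DSz,ChL}.

Fix $g\in C_c^\infty(0,1)$ with $\int g^2=1$. For $\tau=\mu^{2\alpha}$ and a large $L$ put
\[g_j(t)=\tau^{\frac12}\sum_{i\in\mathbb Z}g\big(\tau(Lt-i)-j\big),\qquad h_j(t)=\int_0^t(g_j^2-1)\,dt'.\]
For $\tau>J+1$ the $g_j$ have disjoint supports and vanish at $t=0$. Moreover $|h_j|\le1/L$ and $\|\partial_t^lg_j\|_{L^r(0,T)}\le C_L\tau^{l+\frac12-\frac1r}$.

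\subsection{Perturbations of the magnetic field}
Put $\rho=(|R|^2+\ve^2)^{1/2}$ and
\[a_j=(\rho/2)^{\frac12}\,\Gamma_j\big((3,0,0),-R/\rho\big),\qquad S_j=a_j^2\,\xi_j\otimes\xi_j.\]
Lemma \ref{le-geo} gives $\sum_jS_j=3\rho\,\Id-R$. Define $B'=B+z+w$, where
\[z=-\sum_jh_j\cD S_j,\qquad w=\sum_jg_j\nabla\times\nabla\times(a_j\Phi_j\xi_j).\]
Then $B'(0)=B(0)$. The principal part of $w$ is $w^0=\sum_jg_ja_j\phi_j\xi_j$, and $\|w-w^0\|_{L^2_{t,x}}\lesssim\mu^{-1}$. Here and below, implicit constants may depend on $B$, $R$ and $\ve$.

\subsection{New stress tensor and its estimate}
We have $\div(w^0\otimes w^0)=\sum_jg_j^2\phi_j^2\div S_j$. Hence $B'$ solves \eqref{relax} with $R'=R_{\rm tem}+R_{\rm lin}+R_{\rm cor}+R_{\rm osc}$, where
\begin{align*}
R_{\rm tem}&=(B+z)\otimes(B+z)-B\otimes B-\sum_jh_j\big(\partial_t+\nu(-\Delta)^\alpha\big)S_j,\\
R_{\rm lin}&=\cR\big(\partial_t+\nu(-\Delta)^\alpha\big)w+(B+z)\otimes w+w\otimes(B+z),\\
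R_{\rm cor}&=w\otimes w-w^0\otimes w^0,\\
R_{\rm osc}&=\sum_jg_j^2\,\cR\nabla\times\big((\phi_j^2-1)\div S_j\big).
\end{align*}
The quantities $\|R_{\rm tem}\|_\infty$, $\|z\|_{L^\infty_tW^{1,\infty}_x}$ and $|\iint(g_j^2-1)a_j^2\,dxdt|$ are $\lesssim1/L$, uniformly in $\mu$. Fix $L$ so that they are much smaller than $\min\{\ve,1\}$, and then let $\mu\to\infty$.

The operator $\cR\nabla\times\nabla\times$ has order $0$ and is bounded on $L^p$. By interpolation and \eqref{para2},
\[\|R_{\rm lin}\|_{L^1_tL^p_x}\lesssim\big(\tau^{\frac12}\mu^{-2}+\tau^{-\frac12}\mu^{2\alpha-2}\big)\mu^{d(\frac12-\frac1p)}=2\mu^{\alpha-2+d(\frac12-\frac1p)}\to0.\]
Also $\|R_{\rm cor}\|_{L^1_{t,x}}\lesssim\mu^{-1}$. The function $\phi_j^2-1$ is bounded in $L^1$, has zero mean, and has period $2\pi/n\to0$. So $u_j=(\phi_j^2-1)\div S_j$ is bounded in $L^\infty_tL^1_x$, and each of its Fourier coefficients tends to $0$ uniformly in $t$. By dominated convergence,
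\[\|R_{\rm osc}\|_{L^1_{t,x}}\lesssim\sum_j\sum_NN^{-1}\|\PP_Nu_j\|_{L^\infty_tL^1_x}\to0.\]
In the same way, $\|w^0\|^2_{L^2_{t,x}}-\sum_j|\xi_j|^2\iint g_j^2a_j^2\,dxdt\to0$. Since $a_j^2\le C\rho\le C(|R|+\ve)$ with an absolute constant $C$, this gives the $L^2_{t,x}$ estimate. Finally, \eqref{para2} yields
\[\|w\|_{L^\gamma_tW^{1,\infty}_x}\lesssim\mu^{1+\frac d2}\tau^{\frac12-\frac1\gamma}\to0.\]
Proposition \ref{prop2} follows for large $\mu$.\qed

\appendix
\section{Technical lemmas}

The first lemma is a variant of Nash's decomposition \cite{Nash} in which the directions are transversal to a given vector. Matrices carry the Euclidean norm.

\begin{lem}\label{le-geo}
There are $\xi_1,\dots,\xi_J\in\mathbb Z^3\setminus\{0\}$ and smooth, compactly supported, real functions $\Gamma_j(u,S)$ of a vector $u$ and a symmetric matrix $S$, such that $\Gamma_j(u,S)=0$ whenever $|\xi_j\cdot u|\le1$, and
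\[\frac12\sum_j\Gamma_j(u,S)^2\,\xi_j\otimes\xi_j=S+3\,\Id\qquad\text{for }2\le|u|\le4,\ |S|\le2.\]
\end{lem}

\begin{proof}
Let $v$ run over the three coordinate vectors and their three pairwise sums. The matrices $v\otimes v$ form a basis of the symmetric matrices, and their sum is positive definite. By congruence, every positive definite matrix is the sum of a basis of the form $v_1\otimes v_1,\dots,v_6\otimes v_6$.

Fix $(u_0,S_0)$ in the compact set of the statement, and apply this to $S_0+3\,\Id$. Move the $v_i$ slightly so that they are rational and not orthogonal to $u_0$. Then multiply them by a large integer. We obtain $\xi_i\in\mathbb Z^3$ with $|\xi_i\cdot u_0|>2$, such that $S_0+3\,\Id$ has positive coordinates in the basis $\frac12\xi_i\otimes\xi_i$. In a neighborhood of $(u_0,S_0)$, the coordinates $b_i(S)$ of $S+3\,\Id$ stay positive and $|\xi_i\cdot u|>1$.

Cover the compact set by finitely many such neighborhoods. Take smooth cutoffs supported in them whose squares add up to $1$ on the set. The products of these cutoffs with the corresponding $b_i^{1/2}$ are the required functions.
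\end{proof}

The second lemma uses the notation of Section 4.

\begin{lem}\label{le-osc}
Let $\psi=O(1)$ and let $f=O(1)$ be a profile. For small $\de$ and every $l\ge0$, we have $\|(1-P)[f]\|_\infty\le C_l\de^l$. If $\langle f\rangle=0$, then also $\|P_0[f]\|_\infty\le C_l\de^l$.
\end{lem}

\begin{proof}
The first bound follows from $\|\nabla^l[f]\|_\infty\lesssim\mu^l$ and $\mu/\Lambda=\de$. For the second we may take $f$ scalar. Put $f_1=|k|^{-2}k\,\partial_\theta^{-1}f$, where $\partial_\theta^{-1}f$ is the primitive with zero mean. Then $\div[f_1]=\mu[f]+[\div f_1]$. Bernstein's inequality gives
\[\|P_0[f]\|_\infty\le C\de\|P_0[f_1]\|_\infty+\mu^{-1}\|P_0[\div f_1]\|_\infty.\]
Both $f_1$ and $\div f_1$ are $O(1)$ and have zero mean in $\theta$. The claim follows by induction on $l$.
\end{proof}

\end{document}
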